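\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kar}{Kar}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\CNB}{\mathcal{CNB}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ca}{\mathord\cap}
\newcommand{\cu}{\mathord\cup}

\title[Nil-Brauer categories and derived equivalences]{Cyclotomic nil-Brauer
categories, singular Soergel bimodules and derived equivalences:
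the split rank one case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Bodish--Brundan--Elias that the cyclotomic
nil-Brauer category is equivalent to a monoidal category of singular Soergel
bimodules of type $D$. We then construct a complex of $\imath$-divided powers
and show that it acts as an autoequivalence of the bounded homotopy category
of every integrable nil-Brauer module category. This is the analogue of the
Chuang--Rouquier theorem for the split $\imath$-quantum group of rank one.
It gives derived autoequivalences of locally finite Abelian categories with
an affine Brauer action. Both theorems hold over every field of characteristic
different from $2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Chuang and Rouquier lifted the simple reflection of $\mathfrak{sl}_2$ to a
complex of divided powers, and proved that this complex is a derived
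equivalence on every $\mathfrak{sl}_2$-categorification \cite{CR08,R08}.
Their proof reduces to categorifications built from the cohomology of
Grassmannians. The equivariant versions of these are singular Soergel
bimodules of type $A$ \cite{Lau11,MSV13}.

A quasi-split quantum symmetric pair has a new kind of rank one subalgebra at
each vertex fixed by the diagram involution. Brundan--Wang--Webster
categorified it by the nil-Brauer category $\NB_t$, where $t\in\{0,1\}$
\cite{BWW24,BWW23}. We establish both parts of the Chuang--Rouquier picture
for this category: the bimodule model and the derived equivalence.

Fix a field $\Bbbk$ of characteristic different from $2$, and an integer
$l\ge1$ with $l\equiv t\pmod2$. Put $R=\Bbbk[z_1,\dots,z_l]$ and
$A=R^{S_l}$. Let $\bB$ be the $A$-bimodule $R^{S_1\times S_{l-1}}$, with
the left action twisted by $z_1\mapsto-z_1$. This sign change induces the
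diagram automorphism of type $D_l$. The summands of sums of shifted tensor
powers of $\bB$ form a monoidal category $\cS_l$ of twisted singular Soergel
bimodules for the parabolic subgroup of type $A_{l-1}$.

Bodish--Brundan--Elias \cite{BBE26} introduced the cyclotomic nil-Brauer
category $\CNB_l$ and a monoidal functor $\Phi:\CNB_l\to\cS_l$ sending the
generating object $B$ to $\bB$. They proved that $\Phi$ induces an
isomorphism of Grothendieck rings and conjectured that it is an equivalence.
Fullness and faithfulness were both left open.

Write $[s]=(q^s-q^{-s})/(q-q^{-1})$, and set
\begin{equation}\label{eq:g}
 \gamma_s=q^{\,l+1-2s}[s][l+1-s],\qquad
 g_n(q)=\sum_{(s_0,\dots,s_n)}\ \prod_{i\,:\,s_i>s_{i-1}}\gamma_{s_i}.
\end{equation}
The sum is over sequences in $\{0,\dots,l\}$ with $s_0=s_n=0$ and
$|s_i-s_{i-1}|=1$.

\begin{THEOREM}\label{thm:A}
The functor $\Phi$ is full and faithful. Hence it induces a monoidal
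equivalence from the graded additive Karoubi envelope of $\CNB_l$ to
$\cS_l$. The space $\Hom_{\CNB_l}(B^n,B^{n'})$ is a free $A$-module of
graded rank $g_{n+n'}(q)$.
\end{THEOREM}

This is Theorem~\ref{thm:equivalence}; an explicit basis is given in
Definition~\ref{def:basis}.

Let $B^{(n)}$ be the $\imath$-divided powers of $B$. In
Definition~\ref{def:theta} we use dotted caps to form a complex
\[
 \Theta=\bigl(\cdots\longrightarrow q^2B^{(t+4)}\longrightarrow
 qB^{(t+2)}\longrightarrow B^{(t)}\bigr).
\]
Its class is $\sum_{j\ge0}(-q)^jb^{(t+2j)}$. Up to normalization, this is
the split rank one formula of Wang--Zhang for the relative braid group
symmetry \cite{WZ25}. Call an idempotent complete additive $\NB_t$-module
category $\cM$ \emph{integrable} if each $V\in\cM$ satisfies $B^{(n)}V=0$
for all large $n$.

\begin{THEOREM}\label{thm:B}
Let $\cM$ be an idempotent complete additive $\Bbbk$-linear module category
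over $\NB_t$.
\begin{itemize}
\item[(1)] If $\cM$ is integrable, then $\Theta$ is an autoequivalence of
$K^b(\cM)$. If $\cM$ is also Abelian, then $\Theta$ is an autoequivalence
of $D^b(\cM)$.
\item[(2)] If the dot on $BV$ is algebraic over $\Bbbk$ for every $V$, then
$\cM$ is integrable. In particular, this holds when $\cM$ has
finite-dimensional morphism spaces.
\end{itemize}
\end{THEOREM}

Part~(1) is Theorem~\ref{thm:derived}, and part~(2) follows from
Proposition~\ref{prop:algebraic}. Corollary~\ref{cor:brauer} applies the
theorem to affine Brauer actions.

\subsection{Eigenspaces of the dot and the two proofs}

Gao--Rui--Song--Wu \cite{GRSW26} obtain nil-Brauer actions from affine
Brauer actions. They split the generating functor into generalized
eigenspaces of the dot, determine the crossing on the summands from the dot
relation, and compare the bubble series with a polynomial annihilating the
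dot. We apply their method to the nil-Brauer dot itself.

Over $\Bbbk(z_1,\dots,z_l)$, this dot has eigenvalues $\pm z_j$, and the
joint eigenspaces in $\bB^{\otimes n}$ are indexed by walks on the
$l$-dimensional cube. Crossings and caps connect these summands, which
bounds the morphism spaces of $\CNB_l$ from below. Two recursions give the
same bound from above, one for diagrams and one for bimodules. The first is
modeled on the light leaves of Libedinsky \cite{Lib08}. The second uses
standard filtrations as in the work of Soergel and Williamson
\cite{Soe07,Wil11}.

For Theorem~\ref{thm:B}, the main observation is that dotted caps commute on
the divided powers. Their products give bases for the morphisms from
$\Phi(B^{(n)})$ to the standard bimodules, and the differential of $\Theta$
pairs off these bases. So $\Phi(\Theta)$ has the vanishing property that
Libedinsky--Williamson proved for Rouquier complexes \cite{LW14}, and we
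deduce that it is invertible. Part~(2) rests on the relation between bubbles
and annihilating polynomials from \cite[Section~8]{GRSW26}.

\subsection{Related recent work}

Nil-Brauer actions arise at every fixed vertex of the $\imath$-Kac--Moody
$2$-categories of \cite{BWW25}. They are extracted from affine Brauer
actions in \cite{GRSW26} and, for arbitrary spectra, by
Brundan--Savage--Webster \cite{BSW26}. To our knowledge, no derived
equivalence has previously been attached to a general nil-Brauer action.

At a pair of nonadjacent vertices exchanged by the involution, the relevant
complex is that of \cite{CR08}. We do not treat a pair of adjacent vertices,
and we do not prove braid relations between the complexes of different
vertices.

\subsection{Organization of the paper}

Section~\ref{sec:nb} recalls the nil-Brauer category and its cyclotomic
quotients. Section~\ref{sec:bim} gives the eigenspace decomposition and the
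functor $\Phi$. Section~\ref{sec:equiv} proves Theorem~\ref{thm:A}.
Section~\ref{sec:rickard} constructs $\Theta$ and inverts it in $\cS_l$,
and Section~\ref{sec:derived} proves Theorem~\ref{thm:B}.

\section{The nil-Brauer category and its cyclotomic quotients}\label{sec:nb}

In a graded category, $\Hom$ is the sum of the spaces of homogeneous
morphisms of all degrees, and $q^dX$ is $X$ with its degrees raised by $d$.
We write $\Kar$ for the closure under shifts, finite sums and summands.
Generating series are expanded in $u^{-1}$. For a monic polynomial $f$, put
$f^*(u)=(-1)^{\deg f}f(-u)$.

\subsection{Generators and relations}

We number the strands of $B^n=B^{\otimes n}$ from right to left. A subscript
$i$ places a dot on strand $i$, or a crossing, cup or cap on strands
$i,i+1$.

\begin{Defn}[{\cite[Definition~2.1]{BWW24}}]
The category $\NB_t$ is the strict graded monoidal category generated by an
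object $B$ and morphisms $x:B\to B$, $\tau:B^2\to B^2$, $\ca:B^2\to\one$
and $\cu:\one\to B^2$, of degrees $2,-2,0,0$. With $e=\cu\ca$, the
relations are
\begin{gather}
 \ca_1\cu_2=1=\ca_2\cu_1,\qquad \ca x_1=-\ca x_2,\qquad
 x_2\tau-\tau x_1=1-e,\label{eq:rel1}\\
 \ca\cu=t,\qquad\ca\tau=0,\label{eq:rel2}\\
 \ca_1\tau_2=\ca_2\tau_1,\qquad \tau^2=0,\qquad
 \tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2.\label{eq:rel3}
\end{gather}
\end{Defn}

Taking mates gives $x_1\cu=-x_2\cu$, $\tau\cu=0$,
$\tau_2\cu_1=\tau_1\cu_2$ and $\tau x_2-x_1\tau=1-e$. Set
\[
 c(u)=\ca(u-x_1)^{-1}=\sum_{a\ge0}c_au^{-a-1},\qquad \beta(u)=c(u)\cu,
 \qquad O(u)=(-1)^t\bigl(1-2u\beta(u)\bigr).
\]
Then $O(u)$ has leading term $1$. The two dot relations can be written as
\begin{align*}
 \tau(u-x_1)^{-1}&=(u-x_2)^{-1}\tau-(u-x_2)^{-1}(1-e)(u-x_1)^{-1},\\
 (u-x_1)^{-1}\tau&=\tau(u-x_2)^{-1}-(u-x_1)^{-1}(1-e)(u-x_2)^{-1}.
\end{align*}
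Compose the first with $\ca_2$ and the second with $\ca$. This gives
\begin{align}
 \ca_2\tau_1(u-x_1)^{-1}&=\ca_2(u-x_2)^{-1}\tau_1
 -(u-x)^{-1}\bigl(c(u)\otimes B\bigr)
 +(u+x)^{-1}\bigl(B\otimes c(u)\bigr),\label{eq:fork}\\
 c(u)\tau&=\beta(u)\,\ca(u+x_1)^{-1}-\ca(u^2-x_1^2)^{-1}.\label{eq:curl}
\end{align}
In \eqref{eq:fork}, $x$ is the dot on the outgoing strand. This identity
uses only \eqref{eq:rel1}.

A diagram is \emph{reduced} if it has no closed component, no string crosses
itself, and two strings cross at most once. For each perfect matching of the
boundary points, choose a reduced diagram with all caps below all cups. It
factors through $B^s$, where $s$ is the number of through strings.

\begin{Theorem}[\cite{BWW24}]\label{thm:span}
We have $O(u)O(-u)=1$. Every diagram with $k$ crossings is a linear
combination of chosen reduced diagrams with at most $k$ crossings, decorated
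by dots, and multiplied by coefficients of $O(u)$ in the rightmost region.
\end{Theorem}

The second assertion is the straightening argument in the basis theorem of
\cite{BWW24}.

\subsection{Divided powers}

Let $T_n\in\End(B^n)$ be the product of the $\tau_i$ along a reduced word for
the longest element of $S_n$. Thus $\tau_iT_n=0$ for all $i$. Put
$\mathbf e_n=T_n\,x_2x_3^2\cdots x_n^{n-1}$.

\begin{Theorem}[\cite{BWW23}]\label{thm:divided}
We have $\mathbf e_nT_n=T_n$, and $\mathbf e_n$ is a primitive idempotent.
Up to shift, the objects
$B^{(n)}=q^{n(n-1)/2}\operatorname{im}\mathbf e_n$ are all the
indecomposable objects of the Krull--Schmidt category $\Kar(\NB_t)$, and
\begin{equation}\label{eq:product}
 B\otimes B^{(n)}\cong
 \begin{cases}
 [n+1]B^{(n+1)}\oplus[n]B^{(n-1)},&n\equiv t\pmod2,\\
 [n+1]B^{(n+1)},&n\not\equiv t\pmod2.
 \end{cases}
\end{equation}
\end{Theorem}

The Grothendieck ring is therefore commutative, so
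$B^{(n)}\otimes B\cong B\otimes B^{(n)}$.

\subsection{Cyclotomic quotients}

Give each $z_j$ degree $2$, and put $m(u)=\prod_j(u-z_j)$. Its coefficients
freely generate $A$.

\begin{Defn}\label{def:cyc}
The monoidal category $\CNB_l$ is obtained from $\NB_t$ by adjoining the
coefficients of $m(u)$ as endomorphisms of $\one$, subject to
\begin{gather}
 O(u)m(u)=m^*(u),\qquad m(x)=0,\label{eq:cyc}\\
 (u-x)\bigl(m(u)\otimes B\bigr)=(u+x)\bigl(B\otimes m(u)\bigr).
 \label{eq:mslide}
\end{gather}
In $m(x)$, the coefficients lie to the right of the strand. Let $\cC_l$ be
the quotient of $\NB_t\otimes_\Bbbk A$ by the left tensor ideal generated by
the relations \eqref{eq:cyc}.
\end{Defn}

We always let $A$ act on morphism spaces in the rightmost region. By
\eqref{eq:mslide}, elements of $A$ can be moved into that region. Hence the
natural functor $\cC_l\to\CNB_l$ is full. We work with the one-sided
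quotient $\cC_l$, and it will follow that the two categories coincide.

\section{Bimodules and walks}\label{sec:bim}

\subsection{Standard bimodules}

For $0\le s\le l$, put $f_s=\prod_{j\le s}(u-z_j)$ and
$h_s=\prod_{j>s}(u-z_j)$. Consider the rings
\[
 \Delta_s=R^{S_s\times S_{l-s}}\ \subseteq\ P_s=R^{1\times S_{l-s}}.
\]
They are $A$-bimodules, with $m$ acting as $f_sh_s$ on the right and as
$f_s^*h_s$ on the left. The bimodule $P_s$ is a direct sum of shifts of
$\Delta_s$. We set $\Delta_{-1}=\Delta_{l+1}=0$.

Let $\bB=q^{1-l}\Delta_1$. As a ring, $\bB=A[x]/(m(x))$ with $x=z_1$, and
$m(u)$ acts on the left as $m(u)(u+x)/(u-x)$. The tensor power $\bB^n$ is
free as a right $A$-module. It is spanned over $A$ by the monomials in
$x_1,\dots,x_n$.

\subsection{The eigenspace decomposition}

Let $K=\Bbbk(z_1,\dots,z_l)$. For $S\subseteq\{1,\dots,l\}$, let $K_S$ be
$K$ with the left action of $A$ twisted by $z_j\mapsto-z_j$ for $j\in S$.
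These $(A,K)$-bimodules are pairwise nonisomorphic, since $2\ne0$. The dot
on $\bB\otimes_AK_S$ has the $l$ distinct eigenvalues $z_j$ for $j\notin S$
and $-z_j$ for $j\in S$. The $j$th eigenspace is $K_{S\triangle\{j\}}$.

A \emph{walk} is a sequence $\mathbf j=(j_1,\dots,j_n)$ in
$\{1,\dots,l\}$. Its \emph{end} $S(\mathbf j)$ is the set of indices that
occur an odd number of times. It is \emph{closed} if its end is empty.
Iterating the decomposition gives
\begin{equation}\label{eq:walks}
 \bB^n\otimes_AK=\bigoplus_{\mathbf j}K_{S(\mathbf j)}.
\end{equation}
Thus we may regard $\bB^n$ as a ring of $K$-valued functions on walks. The
dot $x_i$ acts on the summand $\mathbf j$ by $\pm z_{j_i}$, so each
projection in \eqref{eq:walks} is a polynomial in the dots over $K$. A
$K$-linear map between two such spaces is left $A$-linear exactly when it
preserves ends.

For $X\in\cS_l$, let $\mu_s(X)$ be the multiplicity of $K_S$ in
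$X\otimes_AK$, where $|S|=s$. By $S_l$-symmetry it depends only on $s$.
Flat base change to $K$ shows that
\begin{equation}\label{eq:rank}
 \Hom(X,Y)\text{ is a torsion-free $Y$-module of rank }\mu_s(X),
 \qquad Y\in\{\Delta_s,P_s\}.
\end{equation}
In particular, $\Hom(\bB^n,P_s)=0$ unless $n-s\in2\mathbb Z_{\ge0}$.

\subsection{The functor}

The next result is due to Bodish--Brundan--Elias \cite{BBE26}. We include a
proof because our sign and left--right conventions follow \cite{GRSW26}.

\begin{Prop}\label{prop:functor}
There is a graded monoidal functor $\Phi:\CNB_l\to\cS_l$ that sends $B$ to
$\bB$, the dot to multiplication by $x$, and each element of $A$ to
multiplication by that element.
\end{Prop}

\begin{proof}
Put $a_j=\prod_{i\ne j}(z_j-z_i)^{-1}$ and $b_j=\prod_{i\ne j}(-z_j-z_i)$.
Partial fractions give
\begin{equation}\label{eq:fractions}
 \sum_j\frac{a_j}{u-z_j}=\frac1{m(u)},\qquad
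 \sum_j\frac{a_jb_j}{u-z_j}=\frac{m(u)-m(-u)}{2u\,m(u)}.
\end{equation}
For a function $F$ on walks of length two, define
$\ca F=\sum_ja_jF(j,j)$ and
\[
 (\tau F)(i,j)=\frac{F(i,j)-F(j,i)}{z_j-z_i}\quad(i\ne j),\qquad
 (\tau F)(j,j)=\sum_i\frac{b_ja_i-\delta_{ij}}{z_i+z_j}F(i,i).
\]
Let $\cu(1)$ be the polynomial $(m(x_1)-m(x_2))/(x_1-x_2)$. Its value at
$(i,j)$ is $\delta_{ij}b_j$. All three maps preserve ends.

The substitution $z_j\mapsto-z_j$ exchanges $a_j$ and $b_j^{-1}$, which
gives the zigzag relations. The relations between dots and $\ca,\cu,\tau$
are immediate from the formulas. The second identity in
\eqref{eq:fractions} computes $\beta(u)$, and gives $\ca\cu=t$ and
$O=m^*/m$. Evaluating \eqref{eq:fractions} at $u=-z_j$ gives
\[
 \tau(1)=0,\qquad\ca\tau=0,\qquad\tau\cu=0.
\]
Since $c(u)(1)=1/m(u)$, the cap maps $\bB^2$ into $A$. The dot relations and
$\tau(1)=0$ then show that $\tau$ preserves $\bB^2$.

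It remains to prove \eqref{eq:rel3}. The operator $\tau^2$ commutes with both
dots and kills $1$, so it is zero. For $D=\ca_1\tau_2-\ca_2\tau_1$, the dot
relations give $Dx_2=xD$ and $D(x_1+x_3)=0$. So it suffices to evaluate $D$
on $(u-x_1)^{-1}$. The first term vanishes because $\tau_2(1)=0$. The second
vanishes by \eqref{eq:fork}, \eqref{eq:mslide} and $c(u)(1)=1/m(u)$.

Finally, for either side $\sigma$ of the braid relation, the relations
already proved give
\[
 \sigma x_1-x_3\sigma=\tau_1e_2\tau_1-\tau_1\tau_2.
\]
Hence the difference $D'$ of the two sides satisfies $D'x_1=x_3D'$, and
symmetrically $D'x_3=x_1D'$. It commutes with $x_1+x_2+x_3$ and kills $1$,
so it is zero.
\end{proof}

\begin{rem}
The explicit formulas for $\ca,\cu,\tau$ are not used again. The results
below hold for every functor with the properties stated in
Proposition~\ref{prop:functor}, however these generators are normalized.
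\end{rem}

\section{The cyclotomic nil-Brauer--Soergel equivalence}\label{sec:equiv}

\subsection{A spanning set}

Let $I_{<s}$ be the ideal of $\cC_l$ spanned by the morphisms that factor
through some $B^{s'}$ with $s'<s$. We have $B\otimes I_{<s}\subseteq
I_{<s+1}$.

\begin{Lemma}\label{lem:nilhecke}
For $s\ge1$, the algebra $\End_{\cC_l}(B^s)$ is spanned modulo $I_{<s}$ by
\[
 \tau_j\tau_{j+1}\cdots\tau_{s-1}\,x_s^a\,(B\otimes\psi),\qquad
 1\le j\le s,\quad 0\le a\le l-s,\quad\psi\in\End_{\cC_l}(B^{s-1}).
\]
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:span} and \eqref{eq:cyc}, the quotient by $I_{<s}$ is
generated over $A$ by dots and crossings. These satisfy the nil-Hecke
relations and $m(x_1)=0$. The usual coset decomposition of the nil-Hecke
algebra gives the assertion without the upper bound on $a$.

Let $\partial_i$ be the divided difference operator with
$\partial_i(x_{i+1})=1$. If a polynomial $p$ in the dots vanishes in the
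quotient, then so does $\tau_ip\tau_i=\partial_i(p)\tau_i$. So does
\[
 \partial_i(p)=x_{i+1}\partial_i(p)\tau_i-\partial_i(p)\tau_ix_i.
\]
Thus $\partial_{s-1}\cdots\partial_1m(x_1)=0$. For $s\le l+1$, this
polynomial is monic in $x_s$ of degree $l+1-s$. This gives the bound on $a$,
and shows that the quotient is zero for $s>l$.
\end{proof}

\begin{Defn}\label{def:basis}
Define families $\mathsf L(n,s)$ of morphisms $B^n\to B^s$ recursively. The
family $\mathsf L(0,0)$ consists of $1_\one$, and $\mathsf L(0,s)$ is empty
for $s>0$. The family $\mathsf L(n+1,s)$ consists of
\begin{itemize}
\item[(1)] $(\ca\otimes B^s)(B\otimes\phi)$, for $\phi\in\mathsf L(n,s+1)$;
\item[(2)] $\tau_j\cdots\tau_{s-1}x_s^a(B\otimes\phi)$, for
$\phi\in\mathsf L(n,s-1)$, $1\le j\le s$ and $0\le a\le l-s$.
\end{itemize}
\end{Defn}

The degrees of the factors $\tau_j\cdots\tau_{s-1}x_s^a$ have generating
function $\gamma_s$. Therefore the degrees of $\mathsf L(n,0)$ have
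generating function $g_n(q)$.

\begin{Lemma}\label{lem:spanning}
The family $\mathsf L(n,s)$ spans $\Hom_{\cC_l}(B^n,B^s)$ over $A$ modulo
$I_{<s}$.
\end{Lemma}

\begin{proof}
This is clear for $n=0$. By adjunction, every morphism $B^{n+1}\to B^s$ has
the form $(\ca\otimes B^s)(B\otimes\phi)$ with $\phi:B^n\to B^{s+1}$. By
induction, we may subtract a combination of elements of type (1) and assume
$\phi\in I_{<s+1}$.

By parity, our morphism is then a sum of terms $\psi\circ(B\otimes\chi)$,
with $\chi:B^n\to B^{s'}$ and $s'\le s-1$. The terms with $s'<s-1$ lie in
$I_{<s}$. If $s'=s-1$, apply Lemma~\ref{lem:nilhecke} to $\psi$, and then
the inductive hypothesis to the resulting morphisms $B^n\to B^{s-1}$. This
gives a combination of elements of type (2) modulo $I_{<s}$.
\end{proof}

\subsection{Faithfulness}

\begin{Prop}\label{prop:faithful}
The images of the members of $\mathsf L(n,0)$ under $\Phi$ are linearly
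independent over $A$.
\end{Prop}

\begin{proof}
Let $W(n,s)$ be the number of walks of length $n$ whose end has $s$
elements. Then
\[
 W(n+1,s)=(l+1-s)W(n,s-1)+(s+1)W(n,s+1).
\]
Comparison with Definition~\ref{def:basis} gives
$|\mathsf L(n,s)|=s!\,W(n,s)$. By Lemma~\ref{lem:spanning}, it now suffices
to show that the $K$-span of $\Phi(\Hom_{\cC_l}(B^n,\one))$ contains the
coordinate functional of every closed walk.

Suppose $j_i\ne j_{i+1}$, and let $\mathbf j'$ be obtained from $\mathbf j$
by exchanging these entries. The crossing $\tau_i$ preserves the sum of the
summands $\mathbf j$ and $\mathbf j'$, and $e_i$ vanishes on it. By the dot
relation, the diagonal entries of $\tau_i$ on this sum are the values of
$(x_{i+1}-x_i)^{-1}$. Since $\tau_i^2=0$, both off-diagonal entries are
nonzero. If $j_i=j_{i+1}$, the zigzag relation shows that $\ca_i$ is nonzero
on the summand $\mathbf j$.

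Every closed walk can be reduced to the empty walk by exchanging distinct
neighbors and deleting equal neighbors. Compose the corresponding crossings
and caps, inserting the projections of \eqref{eq:walks}. The result is a
nonzero multiple of the required functional.
\end{proof}

\subsection{Fullness}

Put $\alpha_s=q^{2l+1-3s}[l+1-s]$ and $\alpha'_s=q^{s+1-l}[s+1]$. Then
\begin{equation}\label{eq:weights}
 \alpha_s\alpha'_{s-1}=\gamma_s,\qquad \gamma_{l+1-s}(q)=\gamma_s(q^{-1}).
\end{equation}

\begin{Lemma}
For $0\le s\le l$, there is an exact sequence of graded bimodules
\begin{equation}\label{eq:ses}
 0\longrightarrow\alpha_s\Delta_{s-1}\longrightarrow\bB\otimes_A\Delta_s
 \longrightarrow\alpha'_s\Delta_{s+1}\longrightarrow0.
\end{equation}
\end{Lemma}

\begin{proof}
Apart from the shift $q^{1-l}$, the middle term is
$\Delta_s[x]/(f_s^*(x)h_s(x))$. Multiplication by $h_s(x)$ embeds
$q^{2(l-s)}\Delta_s[x]/(f_s^*(x))$ in it, with quotient
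$\Delta_s[x]/(h_s(x))$.

Setting $x=-z_s$ identifies the first of these rings with
$R^{S_{s-1}\times S_1\times S_{l-s}}$. The left action of $m$ becomes
$f_{s-1}^*h_{s-1}$, and $1,x,\dots,x^{l-s}$ is a basis over $\Delta_{s-1}$.
Setting $x=z_{s+1}$ identifies the second with
$R^{S_s\times S_1\times S_{l-s-1}}$. The left action becomes
$f_{s+1}^*h_{s+1}$, and $1,x,\dots,x^s$ is a basis over $\Delta_{s+1}$.
\end{proof}

\begin{Theorem}\label{thm:equivalence}
\leavevmode
\begin{itemize}
\item[(1)] The functors $\cC_l\to\CNB_l$ and $\Phi$ are full and faithful,
and $\mathsf L(n,0)$ is an $A$-basis of $\Hom(B^n,\one)$.
\item[(2)] For every $X\in\cS_l$, the functor $\Hom(X,-)$ preserves the
exactness of \eqref{eq:ses}.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $H(n,s)=\dim_q\Hom(\bB^n,\Delta_s)$. By \eqref{eq:rank},
$H(0,s)=\delta_{s,0}\dim_qA$. The cup and cap identify
$\Hom(\bB^{n+1},\Delta_s)$ with $\Hom(\bB^n,\bB\otimes_A\Delta_s)$, and
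preserve degrees. Left exactness of $\Hom$ gives the coefficientwise
inequality
\begin{equation}\label{eq:ineq}
 H(n+1,s)\le\alpha_sH(n,s-1)+\alpha'_sH(n,s+1).
\end{equation}
Let $\widetilde H$ solve the corresponding equalities with the same initial
values. Then $H\le\widetilde H$, and
$\widetilde H(n,0)=g_n(q)\dim_qA$ by \eqref{eq:weights}.

By Lemma~\ref{lem:spanning} and Proposition~\ref{prop:faithful}, the space
$\Hom_{\cC_l}(B^n,\one)$ has basis $\mathsf L(n,0)$ and embeds in
$\Hom(\bB^n,A)$. Its graded dimension is $\widetilde H(n,0)$, so the
embedding is bijective. Bending strands on the left gives the same result
for all morphism spaces. Since $\cC_l\to\CNB_l$ is full, (1) follows.

The nonnegative difference $E=\widetilde H-H$ satisfies
$E(n+1,s)\ge\alpha'_sE(n,s+1)$. It vanishes for $s=0$, and hence for all $s$
by induction. So \eqref{eq:ineq} is always an equality, which proves (2).
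\end{proof}

This proves Theorem~\ref{thm:A}. We record a consequence for the next
section. Let $\pi_s:\bB^s\to P_s$ be the right $A$-algebra homomorphism with
$x_j\mapsto z_j$. It is a bimodule map.

\begin{Cor}\label{cor:lift}
For $X\in\cS_l$, every bimodule map $X\to P_s$ factors through $\pi_s$.
\end{Cor}

\begin{proof}
The map $\pi_{s+1}$ is $\bB\otimes\pi_s$ followed by
$\bB\otimes_AP_s\to P_s[x]/(h_s(x))=P_{s+1}$. The latter is a direct sum of
copies of the surjection in \eqref{eq:ses}, so maps from $X$ lift through it
by Theorem~\ref{thm:equivalence}(2). They lift through $\bB\otimes\pi_s$ by
adjunction and induction on $s$.
\end{proof}

\section{The Rickard complex}\label{sec:rickard}

\subsection{Caps on divided powers}

We also write $c_a$ for $B^{n-2}\otimes c_a$, the dotted cap on the two
rightmost strands. Call a morphism $T$ with target $B^n$ \emph{symmetric} if
$\tau_iT=0$ for all $i$. The morphism $T_n$ is symmetric. If $T$ is
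symmetric, then so is $c_aT$.

\begin{Lemma}\label{lem:caps}
Let $T$ be symmetric.
\begin{itemize}
\item[(1)] A dotted cap in any position, applied to $T$, is a sum of terms
$p\,c_aT$, where $p$ is a polynomial in the remaining dots.
\item[(2)] The product $c_{a_1}\cdots c_{a_i}T$ does not depend on the order
of $a_1,\dots,a_i$.
\item[(3)] We have $c_aT_n=0$ for $a\le n-2$.
\item[(4)] In $\cC_l$, we have $c_aT\in\sum_{a'<a}A\,c_{a'}T$ if $a\ge l$ or
$a\equiv t\pmod2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The left-hand side of \eqref{eq:fork} equals $\ca_1(u-x_1)^{-1}\tau_2$.
Applying \eqref{eq:fork} to any three adjacent strands of $T$ therefore
gives
\[
 \bigl(c(u)\otimes B\bigr)T=\frac{u-x}{u+x}\bigl(B\otimes c(u)\bigr)T.
\]
This proves (1). Now move $c(u)$ to the right across two strands, and close
those strands by $c(v)$. Their dots are opposite, so the two factors cancel.
Thus $(c(u)\otimes c(v))T=(c(v)\otimes c(u))T$, which gives (2).

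A reduced diagram $B^n\to B^{n-2}$ has $n-1$ strings. By
Theorem~\ref{thm:span}, a nonzero homogeneous morphism $B^n\to B^{n-2}$ has
degree at least $-(n-1)(n-2)$. The degree of $c_aT_n$ is $2a-n(n-1)$, and
(3) follows.

For $a\ge l$, part (4) follows from $m(x_1)=0$. Next apply \eqref{eq:curl}
to $T$ and take the coefficient of $u^{-a-2}$. This is an $A$-linear
relation among $c_0T,\dots,c_aT$. The coefficient of $c_aT$ is $t-1$ for
even $a$ and $-t$ for odd $a$. It equals $-1$ when $a\equiv t$.
\end{proof}

The element $T_{n+2}$ has the left factor $T_n\otimes B^2$. Hence
$c_a\mathbf e_{n+2}=\mathbf e_nc_a\mathbf e_{n+2}$, and $c_a$ restricts to a
morphism $B^{(n+2)}\to B^{(n)}$ of degree $2a-2n-1$.

\begin{Defn}\label{def:theta}
The \emph{Rickard complex} $\Theta$ has the term
$\Theta^{-j}=q^jB^{(t+2j)}$ in cohomological degree $-j$, for $j\ge0$. Its
differential $B^{(n+2)}\to B^{(n)}$ is the restriction of $c_{n+1}$.
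\end{Defn}

This is a complex, since
$c_{n+1}c_{n+3}T_{n+4}=c_{n+3}c_{n+1}T_{n+4}=0$ by
Lemma~\ref{lem:caps}(2)--(3).

\subsection{Morphisms to the standard bimodules}

Write $\bB^{(n)}=\Phi(B^{(n)})$. A binomial coefficient $\binom Mi$ is zero
unless $i$ is an integer with $0\le i\le M$.

\begin{Lemma}\label{lem:mult}
We have
\[
 \mu_s(\bB^{(n)})=\binom{\lfloor(l-s)/2\rfloor}{(n-s)/2}.
\]
The bimodule $\bB^{(n)}$ is zero for $n>l$. Up to shift,
$\bB^{(0)},\dots,\bB^{(l)}$ are the distinct indecomposable objects of
$\cS_l$.
\end{Lemma}

\begin{proof}
We have $\mu_s(\bB\otimes_AX)=s\mu_{s-1}(X)+(l-s)\mu_{s+1}(X)$. Together
with \eqref{eq:product}, this determines the multiplicities from the case
$n=0$. Put $n+1=s+2i$. If $n\equiv t$, write $l-s=2M+1$; otherwise write
$l-s=2M$. The respective inductive steps are the identities
\begin{align*}
 s\binom{M+1}i+(2M+1)\binom M{i-1}
 &=(s+2i)\binom Mi+(s+2i-1)\binom M{i-1},\\
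 s\binom Mi+2M\binom{M-1}{i-1}&=(s+2i)\binom Mi.
\end{align*}
All multiplicities vanish for $n>l$, so $\bB^{(n)}=0$ in that case. For
$n\le l$, the largest $s$ with $\mu_s(\bB^{(n)})\ne0$ is $n$.

By Theorem~\ref{thm:equivalence}, $\End(\bB^{(n)})$ is a quotient of
$\End_{\NB_t}(B^{(n)})\otimes A$. The first factor is bounded below and has
a local degree zero part. The terms involving $A_{>0}$ thus form a nilpotent
ideal in the degree zero part of the tensor product, which is therefore
local. So $\bB^{(n)}$ is indecomposable for $n\le l$. The list is complete
by Theorem~\ref{thm:divided}.
\end{proof}

\begin{Lemma}\label{lem:stalk}
Let $n=s+2i\le l$ with $n\equiv t\pmod2$ and $i\ge0$. Then
$\Hom(\bB^{(n)},P_s)$ is a free $P_s$-module with basis
\[
 \pi_s\,c_{a_1}\cdots c_{a_i},\qquad
 a_1\ge\dots\ge a_i,\quad a_1,\dots,a_i\in\{n-1,n+1,\dots,l-1\}.
\]
\end{Lemma}

\begin{proof}
We claim that, for every diagram $D:B^n\to B^s$, the morphism $DT_n$ is
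congruent modulo $I_{<s}$ to a sum of terms $p\,c_{a_1}\cdots c_{a_i}T_n$
with $p\in A[x_1,\dots,x_s]$. Use induction on the number of crossings. By
Theorem~\ref{thm:span}, we may assume that $D$ is a composite of dots, caps
and crossings. If it has no crossing, apply Lemma~\ref{lem:caps}(1)
repeatedly.

Otherwise write $D=D'\tau_jD''$, where $D''$ has no crossing. Then $D''T_n$
is a sum of terms $pT$, where $p$ is a polynomial in the dots and
$T=c_{a_1}\cdots c_{a_k}T_n$ is symmetric. Move $\tau_j$ past $p$. The term
that retains the crossing kills $T$, and the correction terms contain no
crossing. Hence $DT_n$ is a combination of morphisms $\widetilde DT_n$,
where $\widetilde D$ has fewer crossings than $D$. This proves the claim.

The map $\pi_s$ kills $I_{<s}$ by \eqref{eq:rank}. By the claim,
Corollary~\ref{cor:lift} and the fullness of $\Phi$, the maps
$\pi_sc_{a_1}\cdots c_{a_i}$ span $\Hom(\bB^{(n)},P_s)$ over $P_s$. By
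Lemma~\ref{lem:caps}(2), any one of the caps can be applied first. Parts (3)
and (4), with induction on $a_1+\dots+a_i$, reduce the spanning set to the
stated one. It has $\binom{(l-s)/2}{i}$ members. This is the rank, by
\eqref{eq:rank} and Lemma~\ref{lem:mult}, so it is a basis.
\end{proof}

Put $\Theta_l=\Phi(\Theta)$ and $r=(l-t)/2$. This complex lies in degrees
$-r,\dots,0$, and $\Theta_l^{-r}$ is a shift of $\bB^{(l)}$.

\begin{Prop}\label{prop:acyclic}
The complex $\Hom^\bullet(\Theta_l,\Delta_s)$ is acyclic for $s<l$. For
$s=l$, its only nonzero term is $L=\Hom(\Theta_l^{-r},\Delta_l)$, which is
free of rank one over $A$.
\end{Prop}

\begin{proof}
It suffices to treat $P_s$ in place of $\Delta_s$, and we may assume
$s\equiv t$. The case $s=l$ is Lemma~\ref{lem:stalk} with $i=0$.

Let $s<l$. Index the basis of $\Hom(\bB^{(n)},P_s)$ by multisets, as in
Lemma~\ref{lem:stalk}. The differential adjoins $n+1$ to the multiset. By
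Lemma~\ref{lem:caps}(2)--(3), it kills the multisets that contain $n-1$. It
maps the others bijectively to the multisets for $\bB^{(n+2)}$ that contain
$n+1$. The only multiset for $n=s$ is empty, and the only one for $n=l$
contains $l-1$. Hence the complex is exact.
\end{proof}

\subsection{Invertibility}

We omit $\otimes_A$ from the notation. Since $\Kar(\NB_t)$ and $\cS_l$ are
rigid, a bounded complex $C$ in either category has a dual $C^\vee$, with
morphisms $\operatorname{coev}:\one\to CC^\vee$ and
$\operatorname{ev}:C^\vee C\to\one$.

\begin{Theorem}\label{thm:invertible}
For $C=\Theta_l$, both $\operatorname{coev}$ and $\operatorname{ev}$ are
isomorphisms in $K^b(\cS_l)$.
\end{Theorem}

\begin{proof}
\emph{Step 1.} For $0\le s\le l$, define
\[
 w_0(s)=\delta_{s,l},\qquad w_{n+1}(s)=\alpha_sw_n(s-1)+\alpha'_sw_n(s+1),
\]
with $w_n(-1)=w_n(l+1)=0$. We claim that
$\Hom^\bullet(\Theta_l,\bB^n\Delta_s)$ has cohomology only in degree $r$,
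and that this cohomology is the free $A$-module $w_n(s)L$.

For $n=0$, this is Proposition~\ref{prop:acyclic}. By adjunction and
Theorem~\ref{thm:equivalence}(2), applying $\Hom^\bullet(\Theta_l,\bB^n-)$
to \eqref{eq:ses} gives a short exact sequence of complexes. Its long exact
sequence gives the inductive step. Note that $w_n(0)=0$ for $n<l$, and that
$w_l(0)$ equals $l!$ at $q=1$. Reflecting paths by $s\mapsto l-s$ and using
\eqref{eq:weights} gives
\begin{equation}\label{eq:wl}
 w_n(l)=g_n(q^{-1}).
\end{equation}

\emph{Step 2.} For $Y\in\cS_l$, composition defines a natural chain map
\begin{equation}\label{eq:pairing}
 \Hom^\bullet(\Theta_l,Y)\longrightarrow
 \Hom_A\bigl(\Hom(Y,\Delta_l),L\bigr)[-r].
\end{equation}
We claim that it is a quasi-isomorphism. If $Y=\bB^{(n)}$ with $n<l$, the
source is acyclic by Step~1 and the target is zero.

Let $Y=\Theta_l^{-r}$. By \eqref{eq:product}, $\bB^l$ is a sum of $l!$
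shifts of $Y$ and of lower divided powers. By Step~1, the cohomology of the
source is therefore free of rank one, in degree $r$. The target is $A[-r]$,
and the identity of $Y$ maps to $1$. This proves the claim. It follows that
\eqref{eq:pairing} is a quasi-isomorphism for every bounded complex $Y$.

\emph{Step 3.} Take $Y=\bB^n\Theta_l$. The complex
$\Hom^\bullet(Y,\Delta_l)\cong\Hom^\bullet(\Theta_l,\bB^n\Delta_l)$ is a
bounded complex of free $A$-modules. By Step~1 it is homotopy equivalent to
$w_n(l)L[-r]$. By \eqref{eq:wl} and \eqref{eq:pairing}, the complex
$\Hom^\bullet(\Theta_l,\bB^n\Theta_l)$ has cohomology only in degree zero,
and this is free of graded rank $g_n(q)$. Thus the two sides of
\[
 \Hom(A,\bB^n)\longrightarrow H^0\Hom^\bullet(\Theta_l,\bB^n\Theta_l),
 \qquad \phi\longmapsto\phi\otimes1,
\]
have the same graded dimension.

This map is injective. Indeed, for $S=\{1,\dots,l\}$, the bimodule $K_S$
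occurs exactly once in $\Theta_l\otimes_AK$, so $K_S[r]$ is a direct summand
of that complex. If $\phi\otimes1$ is null-homotopic, then
$\phi\otimes1_{K_S}=0$. Since $\bB^n$ is free over $A$, this forces
$\phi=0$. So the map is bijective.

\emph{Step 4.} By Step~3 and adjunction, $\operatorname{coev}$ induces a
quasi-isomorphism
\[
 \Hom^\bullet(\bB^n,A)\longrightarrow\Hom^\bullet(\bB^n\Theta_l,\Theta_l)
 \cong\Hom^\bullet(\bB^n,\Theta_l\Theta_l^\vee)
\]
for every $n$. Its cone $Z$ thus has $\Hom^\bullet(X,Z)$ acyclic for every
$X\in\cS_l$, and hence for $X=Z$. So $\operatorname{coev}$ is an
isomorphism, and $\Theta_l$ has a right inverse.

Exchanging the two actions of $A$ reverses tensor products. It fixes each
$\Delta_s$ up to isomorphism, by $z_j\mapsto-z_j$ for $j\le s$. Hence it
preserves $\cS_l$, and it fixes each $\bB^{(n)}$ up to shift by
Lemma~\ref{lem:mult}. The argument above used only the terms of $\Theta_l$
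and Proposition~\ref{prop:acyclic}. It therefore applies to the reversed
complex, and shows that $\Theta_l$ also has a left inverse. The triangle
identity shows that $\Theta_l\otimes\operatorname{ev}$ is an isomorphism, so
$\operatorname{ev}$ is one too.
\end{proof}

\section{Derived equivalences}\label{sec:derived}

Throughout this section, $\cM$ is an idempotent complete additive
$\Bbbk$-linear left module category over $\NB_t$. No grading on $\cM$ is
assumed.

\subsection{Integrable module categories}

\begin{Lemma}\label{lem:minimal}
Let $Z$ be a bounded complex in $\Kar(\NB_t)$ such that $\Phi(Z)$ is
contractible. Then $Z$ is homotopy equivalent to a complex whose terms are
sums of shifts of the $B^{(n)}$ with $n>l$.
\end{Lemma}

\begin{proof}
We may assume that $Z$ is minimal. This means that no component of its
differential between indecomposable summands is invertible. By
Lemma~\ref{lem:mult}, the objects $q^dB^{(n)}$ with $n\le l$ have pairwise
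nonisomorphic indecomposable images. A noninvertible degree zero
endomorphism of $B^{(n)}$ is nilpotent, so its image is not invertible.
Thus $\Phi(Z)$ is minimal. A contractible minimal complex is zero, so no
$B^{(n)}$ with $n\le l$ occurs in $Z$.
\end{proof}

\begin{Theorem}\label{thm:derived}
If $\cM$ is integrable, then $\Theta$ is an autoequivalence of $K^b(\cM)$.
If $\cM$ is also Abelian, it induces an autoequivalence of $D^b(\cM)$.
\end{Theorem}

\begin{proof}
Let $\cM_{\le l}$ be the full subcategory of objects killed by $B^{(n)}$ for
all $n>l$. It is stable under $B$, since
$B^{(n)}\otimes B\cong B\otimes B^{(n)}$. The category $K^b(\cM)$ is the
increasing union of its full subcategories $K^b(\cM_{\le l})$, for
$l\equiv t\pmod2$.

On $K^b(\cM_{\le l})$, the complex $\Theta$ acts through its bounded
subcomplex $C$ formed by the terms $B^{(n)}$ with $n\le l$. We have
$\Phi(C)=\Theta_l$. By Theorem~\ref{thm:invertible} and
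Lemma~\ref{lem:minimal}, the cones of $\one\to CC^\vee$ and
$C^\vee C\to\one$ act as zero on $K^b(\cM_{\le l})$. Hence $C$ and $C^\vee$
are inverse equivalences of this category. Passing to the union proves the
first assertion.

If $\cM$ is Abelian, the self-adjoint functor $B$ is exact. So both $C$ and
$C^\vee$ preserve acyclic complexes, and the equivalence descends to
$D^b(\cM)$.
\end{proof}

\subsection{Algebraic dots and affine Brauer actions}

For $V\in\cM$, let $Z_V\subseteq\End(V)$ be the central subalgebra generated
by the bubbles. Write $\beta_V(u)$ and $O_V(u)$ for the bubble series
evaluated on $V$.

\begin{Prop}\label{prop:algebraic}
Suppose that the dot on $BV$ is annihilated by a monic polynomial
$f\in\Bbbk[u]$ of degree $l\equiv t\pmod2$. Then the functor $X\mapsto XV$
factors through $\cC_l$, and hence through $\cS_l$. In particular,
$B^{(n)}V=0$ for $n>l$.
\end{Prop}

\begin{proof}
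We first recall the argument of \cite[Lemmas~8.3--8.4]{GRSW26}. The
coefficient of $u^{-a-1}$ in $\beta_Vf$ is $\ca x_1^af(x_1)\cu=0$. So
$\beta_Vf$ is a polynomial, and $h=O_Vf$ is a monic polynomial of degree $l$
over $Z_V$. Multiply \eqref{eq:curl} by $f(u)$, take the coefficient of
$u^{-1}$, and straighten the cap. On $BV$, this gives
\[
 (\beta_Vf)(-x)=\frac{f(x)-f(-x)}{2x},
\]
where the quotient is formed in $\Bbbk[x]$. It follows that
$h(-x)=(-1)^tf(x)=0$.

Now put $m_V=\frac12(f+h^*)$. This polynomial is monic of degree $l$, and
$m_V(x)=0$. Since $O_V(u)O_V(-u)=1$, we have $O_Vh^*=f^*$, and therefore
\[
 O_Vm_V=\tfrac12(h+f^*)=m_V^*.
\]
So the homomorphism $A\to Z_V$ with $m\mapsto m_V$ makes both relations
\eqref{eq:cyc} hold on $V$. Apply Theorem~\ref{thm:equivalence} and
Lemma~\ref{lem:mult}.
\end{proof}

Multiplying an annihilating polynomial by a power of $u$ makes its degree
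positive and of the required parity. This proves Theorem~\ref{thm:B}(2).

Finally, let $\Bbbk$ be algebraically closed, and let $\cM$ be a locally
finite Abelian module category over the affine Brauer category. Then
$\cM=\bigoplus_\lambda\cM_\lambda$ is a $2$-representation of an
$\imath$-Kac--Moody $2$-category. The generalized $0$-eigenspace functor
$E_0$ of the dot generates an action of $\NB_{t(\lambda)}$ on each
$\cM_\lambda$, for a parity $t(\lambda)$ determined by the weight. This is
\cite[Theorem~A]{GRSW26} for $\Bbbk=\mathbb C$ and dot spectrum $\mathbb Z$.
The general case, in characteristic different from $2$, is the main theorem
of \cite{BSW26}. Since $\cM$ has finite-dimensional morphism spaces,
Theorem~\ref{thm:B} gives the following result.

\begin{Cor}\label{cor:brauer}
For every weight $\lambda$, the complex
\[
 \cdots\longrightarrow E_0^{(t(\lambda)+4)}\longrightarrow
 E_0^{(t(\lambda)+2)}\longrightarrow E_0^{(t(\lambda))}
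\]
is an autoequivalence of $K^b(\cM_\lambda)$ and of $D^b(\cM_\lambda)$.
\end{Cor}

Examples include category $\mathcal O$ for the orthogonal, symplectic and
orthosymplectic Lie (super)algebras, and the finite-dimensional
representations of the orthosymplectic supergroups.

\begin{thebibliography}{GRSW26}

\bibitem[BBE26]{BBE26}
{\scshape E. Bodish, J. Brundan and B. Elias},
Cyclotomic nil-Brauer and singular Soergel bimodules of type $D$,
{\it Represent. Theory} (2026).

\bibitem[BSW26]{BSW26}
{\scshape J. Brundan, A. Savage and B. Webster},
Brauer and iquantum categorification, arXiv:2610.25922, 2026.

\bibitem[BWW23]{BWW23}
{\scshape J. Brundan, W. Wang and B. Webster},
Nil-Brauer categorifies the split iquantum group of rank one,
arXiv:2305.05877, 2023.

\bibitem[BWW24]{BWW24}
{\scshape J. Brundan, W. Wang and B. Webster},
The nil-Brauer category,
{\it Ann. Represent. Theory} \textbf{1} (2024), 21--58.

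\bibitem[BWW25]{BWW25}
{\scshape J. Brundan, W. Wang and B. Webster},
Categorification of quasi-split iquantum groups, arXiv:2505.22929, 2025.

\bibitem[CR08]{CR08}
{\scshape J. Chuang and R. Rouquier},
Derived equivalences for symmetric groups and
$\mathfrak{sl}_2$-categorification,
{\it Ann. of Math.} \textbf{167} (2008), 245--298.

\bibitem[GRSW26]{GRSW26}
{\scshape M. Gao, H. Rui, L. Song and J. Wu},
Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody
$2$-categories: the integral type AIII case, arXiv:2610.32589, 2026.

\bibitem[Lau11]{Lau11}
{\scshape A. D. Lauda},
Categorified quantum $\mathfrak{sl}(2)$ and equivariant cohomology of
iterated flag varieties,
{\it Algebr. Represent. Theory} \textbf{14} (2011), 253--282.

\bibitem[Lib08]{Lib08}
{\scshape N. Libedinsky},
Sur la cat\'egorie des bimodules de Soergel,
{\it J. Algebra} \textbf{320} (2008), 2675--2694.

\bibitem[LW14]{LW14}
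{\scshape N. Libedinsky and G. Williamson},
Standard objects in $2$-braid groups,
{\it Proc. Lond. Math. Soc.} \textbf{109} (2014), 1264--1280.

\bibitem[MSV13]{MSV13}
{\scshape M. Mackaay, M. Sto\v{s}i\'c and P. Vaz},
A diagrammatic categorification of the $q$-Schur algebra,
{\it Quantum Topol.} \textbf{4} (2013), 1--75.

\bibitem[R08]{R08}
{\scshape R. Rouquier},
$2$-Kac--Moody algebras, arXiv:0812.5023, 2008.

\bibitem[Soe07]{Soe07}
{\scshape W. Soergel},
Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen,
{\it J. Inst. Math. Jussieu} \textbf{6} (2007), 501--525.

\bibitem[WZ25]{WZ25}
{\scshape W. Wang and W. Zhang},
Relative braid group symmetries on modified iquantum groups and their
modules, preprint, 2025.

\bibitem[Wil11]{Wil11}
{\scshape G. Williamson},
Singular Soergel bimodules,
{\it Int. Math. Res. Not. IMRN} (2011), no. 20, 4555--4632.

\end{thebibliography}
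\end{document}
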